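\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent{\LARGE\bf
Conservation Laws of Second-Order\\ Evolution Equations: a Short Proof\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{110mm}{\small
We give a short proof of the theorem of Popovych and Samoilenko
[{\it J.~Phys.~A}, 2008, V.41, 362002] that a second-order $(1+1)$-dimensional
evolution equation has 0, 1, 2 or infinitely many independent local conservation laws,
including the canonical forms under contact transformations.
One integration by parts gives all the necessary bounds on densities.
The Poincar\'e lemma, applied to the Poincar\'e--Cartan form of a density,
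gives all the transformations.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Bryant and Griffiths~\cite{BG} discovered, within their theory of parabolic exterior differential systems,
that an equation $u_t=H(x,u,u_x,u_{xx})$ with three independent conservation laws is linearizable.
They also described the equations with one or two conservation laws.
Popovych and Samoilenko~\cite{PSa} proved the corresponding theorem, by a direct method, for the whole class
\begin{equation}\label{Eq}
u_t=H(t,x,u,u_x,u_{xx}),\qquad H_{u_{xx}}\ne0.
\end{equation}
Theirs is the simplest earlier proof known to us.
Its main step is the compatibility analysis of a nonlinear system for the components of a contact transformation.
The same analysis is used in the extension to higher orders by Popovych and Sergyeyev~\cite{PSe}.
Related results in several space variables can be found in~\cite{McM}.

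The proof below avoids this analysis, and it needs no information on the form of the fluxes.
From~\cite{PSa} we keep the plan of treating one, two and three conservation laws in turn,
the choice $\tilde x=F_u$ in the second step, and the equation~\eqref{EqThird} that ends the third.
The tools are classical.
Bounds on the order of densities of even-order equations are well known~\cite{Ibr},
and the representation of conservation laws by closed two-forms is the viewpoint of~\cite{BG}.
Lemma~\ref{LemmaCartan} is the Pfaff--Darboux normal form in three variables, applied to the form that is used
in the equivalence theory of first-order Lagrangians~\cite{Bry,KO}.
Our contribution is to show that, with these tools, the classification reduces to two short lemmas.

We write $u_j=\p^ju/\p x^j$, $u_0=u$, and fix an equation~$\mathcal L$ of the form~\eqref{Eq}.
We work near a point $z$ of the jet space with coordinates $(t,x,u_0,u_1,\dots)$, lying over the domain of~$H$.
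A \emph{function} is a germ at~$z$ of a smooth function of finitely many coordinates, and ``$\ne0$'' refers to the value at~$z$.
The inequality $\ord f\leqslant n$ means that $f$ does not depend on~$u_j$ for $j>n$.
In particular, $\ord f\leqslant-1$ means $f=f(t,x)$.
The total derivatives on~$\mathcal L$ are the commuting operators
\[
D_x=\p_x+\sum_{j\geqslant0}u_{j+1}\p_{u_j},\qquad D_t=\p_t+\sum_{j\geqslant0}(D_x^jH)\p_{u_j}.
\]
We call $f$ and $g$ \emph{equivalent}, $f\sim g$, if $f-g=D_xK$ for some function~$K$.
A function~$F$ is a \emph{conserved density} if $D_tF\sim0$.
As usual for evolution equations~\cite{Olv,PSe}, the space $\CL(\mathcal L)$ of local conservation laws
is the space of conserved densities modulo equivalence.
The equation is \emph{quasi-linear} if $H_{u_2u_2}=0$. Linear equations may be inhomogeneous.

\begin{theorem}[\cite{PSa}]\label{Thm}
Let $\mathcal L$ be any equation of the form~\eqref{Eq}.
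At each point of an open dense subset of the jet space, $\dim\CL(\mathcal L)$ is $0$, $1$, $2$ or~$\infty$, and

1) $\dim\CL(\mathcal L)\geqslant1$ if and only if $\mathcal L$ is contact-equivalent to an equation
$u_t=D_x\hat H(t,x,u,u_x)$ with $\hat H_{u_x}\ne0$;

2) $\dim\CL(\mathcal L)\geqslant2$ if and only if $\mathcal L$ is contact-equivalent to an equation
$u_t=D_x^2\check H(t,x,u)$ with $\check H_u\ne0$;

3) $\dim\CL(\mathcal L)=\infty$ if and only if $\mathcal L$ is contact-equivalent to a linear equation of the form~\eqref{Eq}.

\noindent
For quasi-linear~$\mathcal L$, every contact transformation to one of these forms is a prolonged point transformation.
\end{theorem}

The open dense subset spells out the word ``locally'' of~\cite{PSa},
where functions that are not identically zero are treated as nowhere zero.
The last example in Section~\ref{SectionExamples} shows that exceptional points do occur.

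\section{Contact transformations of evolution equations}

All differential forms in this paper live on the space of the three variables $(x,u,u_1)$.
The time~$t$ is a parameter on which everything depends smoothly, and $d$ does not act on it.
Put $\theta=du-u_1dx$.
One-forms can be evaluated on~$D_x$, and we have $\theta(D_x)=0$ and $d\Phi(D_x)=D_x\Phi$.

We use the same standard description of transformations as~\cite{PSa}.
The contact transformations between equations of the form~\eqref{Eq} are~\cite{Mag} the maps
$\tilde t=T(t)$, $\tilde x=X$, $\tilde u=U$, $\tilde u_1=V$, where $X$, $U$, $V$ have order at most one and
\begin{equation}\label{EqContact}
dU-V\,dX=\mu\theta,\qquad \mu\ne0,\qquad T_t\ne0.
\end{equation}
Such a map is locally invertible because $dU\wedge dX\wedge dV=\mu^2\theta\wedge d\theta\ne0$.
It prolongs to higher derivatives at the points where $D_xX\ne0$, and there
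\begin{equation}\label{EqRules}
D_{\tilde x}=\frac{1}{D_xX}D_x,\qquad
\tilde H=\frac{\mu H+U_t-VX_t}{T_t},\qquad
\tilde F=\frac F{D_xX}.
\end{equation}
The last formula transforms densities and induces an isomorphism of the spaces of conservation laws~\cite{PKI}.
It is the change of variable in $\int F\,dx$.

The next fact is stated without proof in~\cite[Proposition~2]{PSa}.

\begin{proposition}\label{PropPoint}
If a contact transformation links two quasi-linear equations of the form~\eqref{Eq}, then $X_{u_1}=U_{u_1}=0$.
\end{proposition}

\begin{proof}
Differentiating~\eqref{EqContact} gives $dX\wedge dV=d\mu\wedge\theta+\mu\,dx\wedge du_1$.
On the pair $(D_x,\p_{u_1})$ this reads $V_{u_1}D_xX-X_{u_1}D_xV=\mu$.
Thus the $u_2$-derivative of $\tilde u_2=D_xV/D_xX$ is $\mu/(D_xX)^2$, and~\eqref{EqRules} yields
\[
T_t\tilde H_{\tilde u_2}=(D_xX)^2H_{u_2}.
\]
If both equations are quasi-linear, then $D_xX$ is therefore independent of~$u_2$, i.e., $X_{u_1}=0$.
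By~\eqref{EqContact}, $U_{u_1}=VX_{u_1}=0$.
\end{proof}

\section{Auxiliary statements on conserved densities}

If $\ord K\leqslant m$ with $m\geqslant0$, then $D_xK$ equals $K_{u_m}u_{m+1}$ plus terms of order at most~$m$.
We will use the following consequences for a function~$f$ with $\ord f\leqslant n$, $n\geqslant0$.

\begin{itemize}
\item[(a)]
If $f=D_xK$, then $\ord K\leqslant n-1$.
Hence $f\sim0$ implies that $f$ is affine in~$u_n$ when $n\geqslant1$, and that $f_u=0$ when $n=0$.
\item[(b)]
Let $f$ be affine in~$u_n$.
If $n\geqslant1$, then subtracting $D_x\int f_{u_n}du_{n-1}$ gives an equivalent function of order at most $n-1$.
If $n=0$, then $f\sim f_uu$, since functions of $(t,x)$ are equivalent to zero.
\end{itemize}

\begin{lemma}\label{LemmaOrder}
Every conservation law of~$\mathcal L$ has a density of the form

(i) $F(t,x,u,u_1)$, for arbitrary~$\mathcal L$;

(ii) $F(t,x,u)$, if $\mathcal L$ is quasi-linear;

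(iii) $f(t,x)u$, if $H=D_x^2\check H(t,x,u)$.
\end{lemma}

\begin{proof}
Let $F$ be a conserved density with $\ord F\leqslant n$,
where $n\geqslant2$ in case~(i), $n\geqslant1$ in case~(ii) and $n\geqslant0$ in case~(iii).
Put $R=D_x^{n-1}H$ if $n\geqslant1$, and $R=D_x\check H$ if $n=0$.
In every case $D_xR=D_x^nH$, and $R$ has order $n+1$ and is affine in~$u_{n+1}$ with leading coefficient~$H_{u_2}$.
Integrating the top term of $D_tF$ by parts, we get
\[
0\sim D_tF\sim F_t+\sum_{j<n}F_{u_j}D_x^jH-R\,D_xF_{u_n}.
\]
The right-hand side has order at most $n+1$.
It is at most quadratic in~$u_{n+1}$, and the coefficient of $u_{n+1}^2$ is $-H_{u_2}F_{u_nu_n}$.
So $F_{u_nu_n}=0$ by~(a).
Apply~(b), and repeat with $n-1$ in place of~$n$ as long as this value lies in the allowed range.
\end{proof}

The following well-known fact is used without proof in~\cite{PSa}. We include an argument for completeness.

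\begin{note}\label{NoteLinear}
A linear equation $u_t=Au_2+Bu_1+Cu+E$, with $A\ne0$ and coefficients depending on $(t,x)$, has $\dim\CL=\infty$ at every point.
Indeed, $f(t,x)u$ is a conserved density whenever
\[
f_t+(Af)_{xx}-(Bf)_x+Cf=0,
\]
and by~(a) it is equivalent to zero only if $f=0$.
So we need arbitrarily many independent germs of solutions~$f$ at a given point $(t_0,x_0)$.
Reversing time if necessary and changing the coefficients away from this point,
we may assume that the equation for~$f$ is uniformly forward parabolic on~$\mathbb R^2$,
with coefficients bounded together with all their derivatives.
For $\varphi\in C_c^\infty(\mathbb R)$, the Cauchy problem $f(s,\cdot)=\varphi$ then has a smooth solution on $[s,s+1]\times\mathbb R$,
each derivative of which is bounded uniformly in~$s$ \cite[Chapter~IV, Theorem~5.1]{LSU}.
Let $f^0,\dots,f^m$ be solutions with data equal to $(x-x_0)^j/j!$ near~$x_0$, $j=0,\dots,m$.
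As $s\uparrow t_0$, the matrix $\big(\p_x^if^j(t_0,x_0)\big)_{i,j=0}^m$ tends to the identity.
Hence these $m+1$ germs are independent for $s<t_0$ close to~$t_0$.
\end{note}

\section{Reduction of densities and equations to canonical forms}

Regard a function $F(t,x,u,u_1)$ as a Lagrangian in the variable~$x$.
Its Poincar\'e--Cartan form and the differential of this form are
\begin{equation}\label{EqCartan}
\omega_F=F\,dx+F_{u_1}\theta,\qquad \Omega_F=d\omega_F=\theta\wedge(F_u\,dx-dF_{u_1}).
\end{equation}
The two properties that matter are $\omega_F(D_x)=F$ and $\theta\wedge\Omega_F=0$.

\begin{lemma}\label{LemmaCartan}
Let $F$ and $X$ be functions of order at most one such that
\[
\Omega_F\ne0,\qquad D_xX\ne0,\qquad dX\wedge\Omega_F=0.
\]
Then some contact transformation with $\tilde t=t$ and $\tilde x=X$ takes the density~$F$ to one equivalent to~$\tilde u$.
It takes any density $F'$ with $\ord F'\leqslant1$ and $\Omega_{F'}=X\Omega_F$ to one equivalent to~$\tilde x\tilde u$.
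\end{lemma}

\begin{proof}
We have $dX\ne0$, and the condition $dX\wedge\Omega_F=0$ says that $\omega_F$ is closed on the level surfaces of~$X$.
The Poincar\'e lemma on these surfaces, with $t$ and $X$ as parameters, gives functions $\Phi$ and~$U$ of order at most one with
\[
\omega_F=U\,dX+d\Phi,\qquad\mbox{so that}\qquad dU\wedge dX=\Omega_F\ne0.
\]
Since $\theta\wedge\Omega_F=0$, we can write $\theta=a\,dU+b\,dX$.
Evaluation on~$D_x$ gives $aD_xU+bD_xX=0$.
If $a$ vanished at~$z$, so would $b$ and hence~$\theta$, which is impossible.
Thus~\eqref{EqContact} holds with $V=-b/a$ and $\mu=1/a$, and $(t,X,U,V)$ is a contact transformation.

Further, $d\omega_{F'}=X\,dU\wedge dX=d(XU\,dX)$, so $\omega_{F'}=XU\,dX+d\Psi$ for some~$\Psi$.
Evaluating $\omega_F$ and $\omega_{F'}$ on~$D_x$ and dividing by~$D_xX$,
we obtain $\tilde F=\tilde u+D_{\tilde x}\Phi$ and $\tilde F'=\tilde x\tilde u+D_{\tilde x}\Psi$.
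\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
The first canonical form has the conserved density~$u$.
The second has the conserved densities $u$ and~$xu$, which give independent conservation laws by~(a).
The third has infinitely many independent conservation laws by Note~\ref{NoteLinear}.
This proves the three ``if'' statements.
All three forms are quasi-linear, so the last assertion of the theorem follows from Proposition~\ref{PropPoint}.

For $k=1,2,3$, let $N_k$ be the open set of points near which $\mathcal L$ can be transformed to the $k$th form.
The boundary of an open set is closed and nowhere dense.
So the points lying on none of the three boundaries form an open dense set, which is respected by contact transformations.
Fix such a point~$z$.
We show that $\dim\CL(\mathcal L)\geqslant k$ implies $z\in N_k$.
By the choice of~$z$, it is enough to find points of~$N_k$ arbitrarily close to~$z$.

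\medskip

\emph{One conservation law.}
By Lemma~\ref{LemmaOrder}(i) there is a conserved density $F\not\sim0$ of order at most one.
The germ of~$\Omega_F$ is not zero, since otherwise $\omega_F=d\Phi$ and $F=D_x\Phi$.
Move to an arbitrarily close point where $\Omega_F\ne0$.
There the kernel of~$\Omega_F$ is a line field in three-space.
Let $X$ be a first integral of this field with $dX\ne0$, so that $dX\wedge\Omega_F=0$.
By~(a), $D_xX$ cannot vanish on an open set, so after another arbitrarily small move Lemma~\ref{LemmaCartan} applies.
In the new variables (we drop the tildes) the density~$u$ is conserved, that is, $H=D_x\hat H$.
By~(a), $\ord\hat H\leqslant1$, and then $\hat H_{u_1}=H_{u_2}\ne0$.

\medskip

\emph{Two conservation laws.}
By the previous step we may assume $H=D_x\hat H$ near~$z$.
By Lemma~\ref{LemmaOrder}(ii) there is a conserved density $F(t,x,u)$ not equivalent to a constant multiple of~$u$.
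Put $X=F_u$. Then
\[
\Omega_u=du\wedge dx\ne0,\qquad dX\wedge\Omega_u=0,\qquad \Omega_F=X\Omega_u.
\]
Suppose that $D_xX$ vanishes identically near~$z$.
Then $X=X(t)$, $F\sim Xu$ and $0\sim D_t(Xu)\sim X_tu$, so $X$ is constant, contrary to the choice of~$F$.
Hence Lemma~\ref{LemmaCartan} applies to the pair $(u,F)$ at points arbitrarily close to~$z$.
In the new variables both $u$ and~$xu$ are conserved.
Thus $H=D_x\hat H$ for a new function~$\hat H$, and $\hat H\sim-xH\sim0$, so $H=D_x^2\check H$.
By~(a), $\ord\check H\leqslant0$, and then $\check H_u=H_{u_2}\ne0$.

\medskip

\emph{Three conservation laws.}
We may now assume $H=D_x^2\check H$ near~$z$.
By Lemma~\ref{LemmaOrder}(iii) there is a conserved density $f(t,x)u$ with $f\notin\langle1,x\rangle$.
Since $0\sim D_t(fu)\sim f_tu+f_{xx}\check H$, statement~(a) gives
\begin{equation}\label{EqThird}
f_t+f_{xx}\check H_u=0.
\end{equation}
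If $f_{xx}$ vanished identically near~$z$, so would~$f_t$, and $f$ would belong to $\langle1,x\rangle$.
Hence $f_{xx}\ne0$ at points arbitrarily close to~$z$.
Near them $\check H_u=-f_t/f_{xx}$ does not depend on~$u$, so the equation is linear.

\medskip

In particular, $\dim\CL(\mathcal L)\geqslant3$ implies $z\in N_3$ and therefore $\dim\CL(\mathcal L)=\infty$.
This gives the list of dimensions and completes the proof.
\end{proof}

\begin{note}
The proof also works when all functions are real analytic.
In Note~\ref{NoteLinear} one then uses the Cauchy--Kovalevskaya theorem with arbitrary data on the line $x=x_0$.
\end{note}

\section{Examples}\label{SectionExamples}

Lemma~\ref{LemmaCartan} produces the two classical linearizations recalled in~\cite{PSa}.
The equation $u_t=-1/u_2$ has the conserved density $F=\frac12u_1^2$, for which $\Omega_F=du_1\wedge\theta$.
We can take $X=u_1$, and
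\[
\omega_F=(xu_1-u)\,du_1+d\big(uu_1-\tfrac12xu_1^2\big).
\]
This gives the Legendre transformation $\tilde x=u_1$, $\tilde u=xu_1-u$.
The equation $u_t=u_2/u_1^2$ has the conserved densities $u$ and~$\frac12u^2$.
Here $X=u$ and $\omega_u=-x\,du+d(xu)$, which gives the hodograph transformation $\tilde x=u$, $\tilde u=-x$.
In both cases the new equation is $\tilde u_{\tilde t}=\tilde u_2$.

Theorem~\ref{Thm} cannot be asserted at every point, even for polynomial~$H$. Consider
\[
u_t=u_2+2xuu_1+2u^2.
\]
By Lemma~\ref{LemmaOrder}(ii) it suffices to examine densities $F(t,x,u)$.
After the replacement of $F_uu_2$ by $-u_1D_xF_u$ in $D_tF$, the coefficient of~$u_1^2$ gives $F_{uu}=0$.
So $F\sim f(t,x)u$, and
\[
D_t(fu)\sim(f_t+f_{xx})u+(f-xf_x)u^2.
\]
This is equivalent to zero exactly when $f=cx$ with a constant~$c$. Thus $\dim\CL=1$ at every point.
By Proposition~\ref{PropPoint}, a transformation to the first canonical form must be a point transformation.
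The density~$\tilde u$ corresponds to $UD_xX$, so $UD_xX=cxu+D_x\Phi(t,x,u)$.
It follows that $U\,dX=cxu\,dx+d\Phi$ and $dU\wedge dX=cx\,du\wedge dx$.
At the points with $x=0$ this contradicts invertibility.

\section{Conclusion}

The classification rests on Lemmas~\ref{LemmaOrder} and~\ref{LemmaCartan}.
The first does the work of Lemmas~1 and~2 and Corollary~2 of~\cite{PSa},
and of the computations with fluxes in Note~3 and Lemma~6 there.
The second replaces the systems of differential equations in Lemmas~4 and~5 of~\cite{PSa}.
The contact condition is now the identity $\theta\wedge\Omega_F=0$, and nondegeneracy is the inequality $\Omega_F\ne0$.
The cases $F_{u_1u_1}=0$ and $F_{u_1u_1}\ne0$ are not distinguished,
and point transformations need no parallel chain of statements.

Lemma~\ref{LemmaCartan} does not involve the right-hand side~$H$.
It can therefore also replace the constructions of transformations in Theorems~1 and~2 of~\cite{PSe},
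which normalize one density of order at most one, or two densities of order zero,
for evolution equations of any order $n\geqslant2$.
In the second case one takes $X=F'_u/F_u$.

\end{document}
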